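\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\stopthm}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\gt}{\widetilde g}
\newcommand{\nt}{\widetilde\nabla}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Berger List for Reducible Conformal Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns conformal holonomy algebras which preserve a totally null
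subspace.  The possible actions on a minimal such subspace are classified in
arbitrary signature.  The list includes the reduced structure algebras of the
simple Jordan algebras.  In every non-neutral signature, the conformal holonomy
algebras preserving a totally null subspace of dimension at least three are
classified modulo their nilpotent radicals.  Each case is realized by a
conformal structure with a Ricci-flat ambient metric.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(M,c)$ be a smooth connected conformal manifold of signature $(p,q)$ and
dimension $n=p+q\geq 3$.  The holonomy group of its normal tractor connection
\cite{BEG} acts on $V=\R^{p+1,q+1}$.  The Lie algebra $\f h\subset\f{so}(V)$ of
this group is the conformal holonomy algebra, and one would like to know which
subalgebras arise in this way.  The comparison with the ambient metric in
\cite{CGGH} brings Berger's list to bear on the question.  The answer is now
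known in definite signature \cite{A1}, and in Lorentzian signature and for
irreducible representations \cite{H}.

Berger's list says nothing about a representation which preserves a totally null
subspace with no invariant complement.  As soon as $p,q\geq2$, such a subspace
can have dimension three or more.  The main results of this paper show that
there is nevertheless a short list in this situation.  It governs the bottom of
the representation, and the remaining composition factors are unconstrained.

Table~\ref{list} contains the list.  In it, $\f{sl}(m,\K)$ acts on matrices from
the left and $\f b$ acts from the right.  For a Jordan algebra $J$, we denote by
$\f{str}_0(J)$ the algebra of linear maps which preserve its norm
infinitesimally.  Row (f) consists of the orthogonal algebras in dimension at
least three, the real and complex forms of $\f{sl}(m)$ on $S^2\C^m$, of
$\f{sl}(2m)$ on $\Lambda^2\C^{2m}$ and of $\f{sl}(m)\oplus\f{sl}(m)$ on
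$\C^{m\times m}$ which preserve a real form of the module or are complex, and
$\f e_{6(6)}$, $\f e_{6(-26)}$, $\f e_6^\C$.  Throughout, null means totally
null.

\begin{table}[ht]
\small
\begin{tabular}{llll}
\hline
&Algebra&Module&Conditions\\
\hline
(a)&$\f{sl}(m,\K)\oplus\f b$&$\K^m$&$\K=\R,\C,\Ha$; $m\geq2$;\\
&&&$\f b\subset\K$ any real Lie subalgebra\\
(b)&$\f{sl}(m,\K)\oplus\f b$&$\K^{m\times2}$&$\K=\R,\C$; $m\geq3$;\\
&&&$\f b\subset\f{gl}(2,\K)$ an irreducible $\K$-subalgebra\\
(c)&$\f{sp}(2m,\K)$, $\f{sp}(4,\K)\oplus\K$&$\K^{2m}$, $\K^4$&$\K=\R,\C$; $m\geq2$\\
(d)&$\f u(r,s)$, $\f{sp}(r,s)$&$\C^{r,s}$, $\Ha^{r,s}$&$r+s\geq2$\\
&$\f{su}(r,s)$&$\C^{r,s}$&$r+s\geq3$\\
(e)&$\f g_2$, $\f g_{2(2)}$, $\f g_2^\C$&$\R^7$, $\R^7$, $\C^7$&\\
&$\f{spin}(7)$, $\f{spin}(3,4)$, $\f{spin}(7,\C)$&$\R^8$, $\R^8$, $\C^8$&\\
(f)&$\f{str}_0(J)$&$J$&$J$ a simple real Jordan algebra, $J\neq\R,\C$\\
\hline
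\end{tabular}
\medskip
\caption{}\label{list}
\end{table}

\begin{theorem}\label{socle}
A linear Lie algebra is induced by some conformal holonomy algebra on a minimal
nonzero invariant null subspace if and only if it is the zero algebra on $\R$ or
appears in Table~\ref{list}.
\end{theorem}

To describe the whole representation we use its semisimplification.  Given
$\f h\subset\f{so}(V)$, choose a chain $0=N_0\subset\cdots\subset N_l$ of
invariant null subspaces which can be neither refined nor extended.  The direct
sum of the successive quotients of
$$
N_0\subset\cdots\subset N_l\subset N_l^\perp\subset\cdots\subset N_0^\perp
$$
inherits a scalar product and is isometric to $V$.  The image
$\f r\subset\f{so}(V)$ of $\f h$ acting on this sum is completely reducible.  We
call it a reductive part of $\f h$.  It is the quotient of $\f h$ by its largest
ideal of nilpotent endomorphisms.  All maximal invariant null subspaces have the
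same dimension, so $\f h$ and $\f r$ preserve null subspaces of the same
dimensions.

\begin{theorem}\label{main}
Suppose $p\neq q$.  Let $\f r\subset\f{so}(p+1,q+1)$ be completely reducible and
preserve a null subspace of dimension at least three.  Then $\f r$ is a
reductive part of a conformal holonomy algebra if and only if it has a null
submodule $U$ with $\dim U\geq3$ of one of the following types.
\begin{enumerate}
\item[(I)] $\f r$ acts on $U$ as an entry of Table~\ref{list}.
\item[(II)] $U=\R\oplus U'$, where $\f r$ acts trivially on $\R$ and acts on
$U'$ as an irreducible holonomy algebra of a torsion-free affine connection.
\item[(III)] $U=U_0\oplus U'$, where $\dim U_0=2$, and $\f r$ either annihilates
a nonzero vector of $U_0$ or acts on $U_0$ as $\f{sl}(2,\R)$ or $\f{gl}(2,\R)$.
\end{enumerate}
Each such $\f r$ is realized by a conformal structure with a Ricci-flat ambient
metric whose holonomy algebra also has reductive part $\f r$.  If $p=q$, the
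condition is still necessary, and it is sufficient provided $U\neq U^\perp$.
\end{theorem}

The algebras in (II) are those of the irreducible symmetric spaces and those
listed in \cite{MS}, so the classification is explicit.  It has the following
consequence, which requires neither analyticity nor a restriction on the parity
of $n$.

\begin{corollary}\label{cor1}
Suppose $p\neq q$.  If a conformal holonomy algebra in signature $(p,q)$
preserves a null subspace of dimension at least three, then its reductive parts
are reductive parts of holonomy algebras of Ricci-flat metrics of signature
$(p+1,q+1)$.
\end{corollary}

Theorem~\ref{main} imposes no condition on $U^\perp/U$.  The construction shows
that even complete reducibility is unnecessary there.

\begin{corollary}\label{cor2}
Every subalgebra of $\f{so}(r,s)$ is induced on $N^\perp/N$ by a conformal
holonomy algebra in signature $(r+2,s+2)$ which annihilates a three-dimensional
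null subspace $N$.
\end{corollary}

\noindent
Thus every orthogonal representation of a compact group occurs as a subquotient
in signature $(p,2)$.  In contrast, $\f f_4$ and $\f e_7$ never act on a minimal
null subspace as the induced algebra, while $\f e_{6(-26)}$ does so in signature
$(27,26)$.

We do not classify the nilpotent radicals.  Theorem~\ref{main} also leaves aside
the algebras whose invariant null subspaces have dimension at most two, and it
gives only a necessary condition when $U=U^\perp$.

The closest earlier work is that of Hammerl \cite{H}, who proved a conformal
Berger criterion and the classifications mentioned above.  (That paper announces
a technical companion with further results in arbitrary signature, which we have
not seen.)  Lischewski \cite{L} showed that invariant null subspaces correspond
locally to Ricci-isotropic Walker metrics, and \cite{ALLN} studies the ambient
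metrics of these.  Armstrong \cite{A2} classified the irreducible holonomy
algebras of normal projective connections.  His list is a proper part of
Table~\ref{list}, and we use several of his examples.  A metric precursor of
Corollary~\ref{cor2} is due to Galaev \cite{G}.

The link between the two theorems is the notion of an affine cone.  The quotient
of the tractor bundle by $N^\perp$, restricted to a generic transversal, is a
cone which need not be Ricci-flat.  Conversely, every cone gives rise to a
Ricci-flat ambient metric once at least one dimension is added.  This extends
the construction in \cite{HSSTZ}, which starts from a Ricci-flat cone and adds
no dimension.

In \S\ref{cones} we pass from tractors to cones.  In \S\ref{holonomy} we
determine the irreducible holonomy algebras of cones.  In \S\ref{ambient} we
construct the ambient metrics and prove the theorems.

\section{Tractors and Cones}\label{cones}

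We need two facts about the tractor connection $\nabla$, for which see
\cite{BEG}.  In a chosen scale the canonical null tractor $X$ is a section of
the tractor bundle $\cT$.  The curvature of $\nabla$ annihilates $X$, and $X$
together with its derivatives $\nabla_\eta X$ spans $X^\perp$.

We also use the ambient realization of \cite{CG}.  Let $\gt$ be a Ricci-flat
metric of signature $(p+1,q+1)$.  Suppose that dilations $\delta_s$, $s>0$, act
freely and properly with $\delta_s^*\gt=s^2\gt$, and that their generator $T$
satisfies $\nt T=Id$.  Then $\cG=\{\gt(T,T)=0\}$ is the metric bundle of a
conformal structure on $\cG/\R_+$, and $\gt$ is an ambient metric for it.
Tractors are the vector fields along $\cG$ which are homogeneous of degree $-1$,
and $\nt$ induces the normal tractor connection.

For $\f g\subset\f{gl}(U)$, let $K(\f g)\subset\Lambda^2U^*\otimes\f g$ and
$K^1(\f g)\subset U^*\otimes K(\f g)$ be the subspaces defined by the first and
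second Bianchi identities.  Let $\f g^{(1)}$ be the space of maps $P:U\to\f g$
with $P(u)v=P(v)u$.  For $X\in U$, set
$$
K_X(\f g)=\{R\in K(\f g):R(X,\cdot)=0\},\qquad
\f g^{(1)}_X=\{P\in\f g^{(1)}:P(X)=0\}.
$$
By the Bianchi identity, the values of any $R\in K_X(\f g)$ annihilate $X$.

A $\f g$-cone consists of a ball $B$ of dimension $\dim U-1$, a connection
$D=d+\omega$ on $B\times U$ with $\omega$ valued in $\f g$, and a map
$X:B\to U$, such that
\begin{equation}\label{conedef}
\Omega X=0,\qquad \R X+\{D_\eta X:\eta\in T_bB\}=U\quad\text{for all }b\in B.
\end{equation}
Here $\Omega$ is the curvature of $D$.  On $C=B\times\R_+$, the coframe
$\theta=D(tX)$ identifies $TC$ with $C\times U$, and identifies $t\partial_t$
with $tX$.  Then $D$ is a torsion-free, dilation-invariant connection on $C$
with $D(t\partial_t)=Id$.  Conversely, every such connection comes from a cone.
Its curvature $R$ satisfies
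\begin{equation}\label{conecurv}
R\in K_X(\f g),\qquad D_{t\partial_t}R=-2R.
\end{equation}
In particular $K^1(\f g)\neq0$ if $R\neq0$.  A holomorphic cone is defined in
the same way, and gives a real cone with the same holonomy on multiplying $X$ by
$e^{is}$.  Nothing is lost by working on balls: the holonomy algebra of any
connection is attained on an immersed ball obtained by thickening a tree of
paths.

We say that $\f g$ is conical if, for every nonzero polynomial $f$ on $U$, it is
spanned by curvature values of $\f g$-cones at points where $f(X)\neq0$.

\begin{lemma}\label{quotient}
Let a conformal holonomy algebra preserve a null subspace $N\neq0$, and let
$\f g$ be the algebra it induces on $U=V/N^\perp\cong N^*$.  Then $\f g$ is
spanned by elements with nonzero kernel.  If $\dim N\geq3$, then $\f g$ is
conical.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the holonomy bundle of frames $u:V\to\cT_x$.  The map
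$(u,t)\mapsto tu^{-1}X$ from $\mathcal H\times\R_+$ to the null cone of $V$ is a
submersion, because $X$ and its derivatives span $X^\perp$.  The projection from
the null cone to $U$ is a submersion outside $N$.  Hence, for a given $f\neq0$,
there is a dense set of $(u,t)$ for which $tu^{-1}X\notin N$ and the image $\bar X$
of this vector in $U$ satisfies $\bar X\neq0$, $f(\bar X)\neq0$.  By the
Ambrose--Singer theorem and continuity, $\f g$ is spanned by the endomorphisms
induced by the curvature in these frames.  They annihilate $\bar X$, which
proves the first claim.

At such a point, $\eta\mapsto\nabla_\eta X$ induces a surjection
$T_xM\to U/\R\bar X$.  If $\dim N\geq3$, the pairs $\eta_1,\eta_2$ with
independent images are dense.  Each such pair is tangent to a small ball
$B\subset M$ on whose tangent spaces this map is bijective.  A section of
$\mathcal H$ through $u$ makes $(\cT/N^\perp)|_B$ into a $\f g$-cone.  Its
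curvature on $\eta_1,\eta_2$ is the given endomorphism.
\end{proof}

We will compute holonomy algebras with the following four principles.
\begin{enumerate}
\item[(H1)] The dimension of the holonomy algebra is lower semicontinuous in a
family of connections.
\item[(H2)] If $\f s$ is simple and is not a quotient of $\f b$, a subalgebra of
$\f s\oplus\f b$ which projects onto both summands is $\f s\oplus\f b$.
\item[(H3)] If $\omega$ has constant coefficients, its holonomy algebra is the
smallest subspace containing all $[\omega(y),\omega(z)]$ and stable under all
$\operatorname{ad}\omega(y)$.
\item[(H4)] Let $G$ be the connected group of $\f g$.  Suppose subspaces
$\f n(X)\subset\f g$ satisfy $\f n(tgX)=\operatorname{Ad}(g)\f n(X)$ for $t>0$,
$g\in G$.  If the curvature values of a $\f g$-cone span a space containing
$\f n(X(b))$ for all $b$ in an open set, then its holonomy algebra contains the
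ideal generated by $\f n(X(b))$.
\end{enumerate}
The first three are standard; see \cite{KN} for (H1) and (H3).  For (H4), use a
radial gauge centered at $b$.  Then $\omega$ vanishes at $b$ and takes values in
the holonomy algebra.  By \eqref{conedef}, the positive multiples of the values
of $X$ fill a neighborhood of $X(b)$.  So the holonomy algebra contains
$\operatorname{Ad}(g)\f n(X(b))$ for all $g$ near the identity, and (H4) follows
by differentiation.

\section{Holonomy of Cones}\label{holonomy}

The algebraic content of Theorem~\ref{socle} is the following.

\begin{theorem}\label{conelist}
Let $\dim U\geq3$.  Every irreducible conical subalgebra of $\f{gl}(U)$ appears
in Table~\ref{list}.  Conversely, every entry of Table~\ref{list} on such a
module is the holonomy algebra of a cone.
\end{theorem}

We rely on the classification of Berger algebras \cite{MS}, \cite{S}.  Suppose
that a complex irreducible $\f a\subset\f{gl}(W)$ is spanned by the values of
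$K(\f a)$ and has $K^1(\f a)\neq0$.  Then its semisimple part $\f a'$ is one of
the following.
\begin{enumerate}
\item[(i)] $\f{sl}(W)$, $\f{sp}(W)$, $\f g_2$ on $\C^7$, or $\f{spin}(7)$ on
$\C^8$.
\item[(ii)] $\f{str}_0(J)$ on a simple complex Jordan algebra $J$.
\item[(iii)] $\f{sl}(m)\oplus\f{sl}(2)$ on $\C^{m\times2}$, $m\geq3$.
\item[(iv)] $\f{sl}(2)\oplus\f{sp}(2m)$ on $\C^2\otimes\C^{2m}$, $m\geq2$.
\item[(v)] $\f{sl}(2)$ on $S^3\C^2$, $\f{sl}(2)\oplus\f{so}(m)$ on
$\C^2\otimes\C^m$ with $m\geq3$, or $\f{sp}(6)$, $\f{sl}(6)$, $\f{spin}(12)$,
$\f e_7$ in dimensions $14$, $20$, $32$, $56$.
\item[(vi)] $\f{sl}(m)\oplus\f{sl}(l)$ on $\C^{m\times l}$ with $m>l\geq3$,
$\f{sl}(2m+1)$ on $\Lambda^2\C^{2m+1}$ with $m\geq2$, or $\f{spin}(10)$ on
$\C^{16}$.
\end{enumerate}
We also use the classification of prolongations \cite{KNa}.  If $\f a$ is
complex irreducible, $\f a^{(1)}\neq0$, and $\f a'\neq\f{sl}(W),\f{sp}(W)$, then
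there is a graded simple Lie algebra $\f l_{-1}\oplus\f l_0\oplus\f l_1$ with
$W=\f l_{-1}$, $\f a=\f l_0$ and $\f a^{(1)}=\f l_1$.  For any such grading,
$\f l_0$ has an open orbit in $\f l_{-1}$.  If $X$ lies in it, then
$[\f l_0,X]=\f l_{-1}$, and invariance of the Killing form gives
\begin{equation}\label{inj}
\zeta\in\f l_1,\quad [X,\zeta]=0\quad\Longrightarrow\quad\zeta=0.
\end{equation}

\bigskip
\noindent
{\it Proof of Theorem~\ref{conelist}, necessity}.
First consider a complex irreducible $\f a\subset\f{gl}(W)$ such that
\begin{equation}\label{star}
\parbox{.83\textwidth}{$K^1(\f a)\neq0$, and for each polynomial $f\neq0$ the
values of the spaces $K_X(\f a)$ with $f(X)\neq0$ span $\f a$.}
\end{equation}
If $\f a'$ has a nonconstant homogeneous invariant $f$, an element of $\f a$
which annihilates a vector with $f(X)\neq0$ has no scalar part.  Hence
$\f a=\f a'$.  This applies to $\f g_2$, $\f{spin}(7)$, (ii), (iv) and (v).  If
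$\f a'$ preserves a symplectic form $\sigma$, the scalar part $\varphi$ of a
curvature tensor satisfies
\begin{equation}\label{symp}
\varphi\wedge\sigma=0
\end{equation}
by the Bianchi identity.  So $\varphi=0$ if $\dim W\geq6$.  It remains to exclude
(iv), (v) and (vi).

In (iv), every curvature tensor is Einstein, and its $\f{sl}(2)$ component
vanishes with its scalar curvature \cite{Sa}.  An element of $K_X$ with
$X\neq0$ has degenerate Ricci tensor.  It therefore takes values in
$\f{sp}(2m)$, contrary to \eqref{star}.

In (v), the module is Freudenthal's $W=\C\oplus J\oplus J^*\oplus\C$, where $J$
carries a cubic norm with nonzero Hessian determinant.  The vector
$X=(1,0,0,1)$ has an open orbit under $\f a+\C$.  Its stabilizer $\f s\subset\f a$
acts trivially on the two lines, and acts on $J$ faithfully, preserving the norm
\cite{SK}.  Let $\nu$ be the polarized norm.  If $P\in(\f s|_J)^{(1)}$, then
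$\nu(P(w)x,x,x)=0$ for all $w,x$.  Differentiate with respect to $x$ in the
direction $y$, put $w=x$, and use $P(x)y=P(y)x$.  This gives
$\nu(P(x)x,x,y)=0$ for all $y$, so $P=0$.  Now let $R\in K_X(\f a)$.  Its values
lie in $\f s$.  The Bianchi identity with exactly one argument in $J$ shows that
$R$ vanishes on pairs from $\C\oplus J^*\oplus\C$.  Likewise it vanishes on pairs
from $\C\oplus J\oplus\C$.  Finally, for $\zeta\in J^*$ the Bianchi identity
shows that $R(\cdot,\zeta)|_J\in(\f s|_J)^{(1)}=0$.  Thus $K_X(\f a)=0$ on a
dense open set, contrary to \eqref{star}.

In (vi), $W=\f l_{-1}$ and $\f a\subset\f l_0$ for a grading as above.
Kostant's theorem shows that every element of $K(\f l_0)$ has the form
$$
R(x,y)=[x,Py]-[y,Px],\qquad P\in\Hom(\f l_{-1},\f l_1);
$$
see \cite[\S4.1]{CS}.  Let $X$ lie in the open orbit and suppose $R(X,\cdot)=0$.
Pairing $[X,Py]=[y,PX]$ with the stabilizer of $X$ in $\f l_0$ shows that this
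stabilizer annihilates $PX$.  In each case the complement of the open orbit has
codimension at least two.  So the orbit is simply connected, and the stabilizer
of $X$ in the connected group of $\f l_0$ is connected.  Therefore
$gX\mapsto gPX$ is a well-defined holomorphic map on the orbit.  It is
homogeneous of degree $-1$ and extends to $W$ by Hartogs' theorem, so it
vanishes.  Now \eqref{inj} gives $P=0$, again contrary to \eqref{star}.

Next let $\f g\subset\f{gl}(U)$ be real, irreducible and conical.  If $U\otimes\C$
is irreducible, then $\f g\otimes\C$ satisfies \eqref{star} by \eqref{conecurv}.
The real forms of (i) and (iii) which preserve a real form of the module, with
the centers found above, all appear in rows (a), (b), (c), (e).  In case (ii),
scale the norm to be real on $U$ and to equal $1$ at some $X\in U$.  The Jordan
product with unit $X$ is determined by the norm and $X$, so it is real.  This
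gives row (f).

Otherwise $U$ is a complex vector space $W$ and $\f g\subset\f{gl}(W)$.  Let
$\f a$ be the complex span of $\f g$.  Decompose $R\in K_X(\f g)$ into its parts
of types $(2,0)$, $(1,1)$, $(0,2)$.  Each part takes values in $\f a$ and
annihilates $X$.  The Bianchi identity shows that $R^{0,2}=0$ and that
$R^{1,1}(\cdot,\bar y)\in\f a^{(1)}_X$ for all $y$.

Suppose $\f a'\neq\f{sl}(W),\f{sp}(W)$.  By \eqref{inj}, the curvature of any
$\f g$-cone is then complex bilinear wherever $X$ is generic.  Its values span a
complex subspace, so $\f g=\f a$.  The second Bianchi identity makes $DR$ complex
trilinear.  Thus $\f a$ satisfies \eqref{star}, and we obtain complex entries of
rows (b), (e), (f).

Suppose finally that $\f a'=\f{sl}(W)$ or $\f{sp}(W)$.  Then
$\f g=\f g'\oplus\f z$, where $\f z\subset\C$ and $\f g'$ is $\f a'$ or a real
form of it.  The cases $\f g'=\f{sl}(m,\C)$, $\f{sl}(m,\Ha)$ with $m\geq2$, and
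$\f{sl}(m,\R)$ with $m\geq3$ are in rows (a), (b).  If $\f g'=\f{sp}(2m,\C)$ with
$m\geq2$, then \eqref{symp} forces $\varphi$ to have type $(2,0)$, and to vanish
unless $m=2$.  This is row (c).  In the remaining cases $\f g'$ preserves a
Hermitian form.  Since $\f g$ is spanned by elements annihilating non-null
vectors, $\f z\subset i\R$.  If $\f g'=\f{su}(r,s)$ we obtain row (d), because
$\f{su}(2)$ and $\f{su}(1,1)$ have trivial generic stabilizers.  If $\f g'$ is a
real form of $\f{sp}(2m,\C)$ with $m\geq2$, then $\f g\otimes\C$ lies in the
algebra (iv), and the argument given for (iv) shows that $\f z=0$.
Irreducibility leaves only $\f{sp}(r,s)$.
\stopthm

\bigskip
\noindent
{\it Proof of Theorem~\ref{conelist}, existence}.
The algebras $\f{sl}(m,\Ha)$, $\f{su}(r,s)$, $\f{sp}(r,s)$ and those of row (e)
are holonomy algebras of the cones over projective manifolds constructed in
\cite[Tables 1, 2]{A2}.  We treat the others by four constructions.

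\medskip
\noindent
{\it Jordan algebras}.
Let $J_0\subset J$ be the trace-free part and $L$ the multiplication operator.
Then $\f{str}_0(J)=\operatorname{Der}J\oplus L(J_0)$ is a symmetric
decomposition, and $[L(J_0),L(J_0)]=\operatorname{Der}J$ is the stabilizer of the
unit.  Take a small ball $B$ in the corresponding group, tangent to $L(J_0)$ at
the identity.  Let $\mu_0+\mu_1$ be the decomposition of the Maurer--Cartan form
on $B$, and put
$$
\omega=\mu_0+2\mu_1,\qquad X=1.
$$
Then $DX=2\mu_1\cdot1$ and $\Omega=3\mu_1\wedge\mu_1$, so \eqref{conedef} holds.
The curvature values span $\operatorname{Der}J$, which generates $\f{str}_0(J)$
as an ideal.  Apply (H4).  If $J$ is complex, the construction is holomorphic.

\medskip
\noindent
{\it Prolongations}.
Let $\f g$ be $\f{sl}(m,\K)$, $\f{gl}(m,\K)$ or $\f{sp}(2m,\K)$, with
$\K=\R,\C$.  Let $X$ be the inclusion of a ball $B$ in an affine hyperplane of
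$U$ missing the origin.  For a section $P$ of the bundle with fibers
$\f g^{(1)}_X$, put $\omega=\epsilon P(dX)$.  Then $DX=dX$ and
$\Omega X=\omega\wedge dX=0$, so this is a cone.

If $\ell(X)=0$, then $\f g^{(1)}_X$ contains $\ell^2\otimes v$ for all $v$ in the
case of $\f{gl}$, and for $v=X$ in the case of $\f{sl}$.  For $\f{sp}$ it
contains $\ell^3$.  As $X$ varies in $B$, the values of these spaces span an
ideal, which must therefore be $\f g$.  Choose distinct $X_i\in B$, elements
$P_i\in\f g^{(1)}_{X_i}$, and vectors $y_i$ tangent to $B$ such that the
$P_i(y_i)$ span $\f g$.  Choose $P$ to vanish at $X_i$ with derivative
$\alpha_i\otimes P_i$, where $\alpha_i\neq0$ and $\alpha_i(y_i)=0$.  The
curvature at $X_i$ then has $\epsilon P_i(y_i)$ among its values.  Parallel
transport tends to the identity as $\epsilon\to0$, so the holonomy algebra is
$\f g$ for small $\epsilon$.  For $\f{sp}(4,\C)$ this can also be done
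holomorphically, with polynomial $P$ on a complex hyperplane.

To obtain $\f{sl}(m,\C)\oplus\R z$ with $z\in\C$, start from the example for
$\f{sl}(m,\C)$.  The trace maps $\f{gl}(m,\C)^{(1)}_X$ onto the annihilator of
$X$.  So we can add to $P$ a small section whose trace is a nonzero real multiple
of $iz\sum\bar w_j\,dw_j$, where the $w_j$ are affine coordinates on
$\C P^{m-1}$.  Then $\operatorname{tr}\Omega$ is nonzero with values in $\R z$.
Apply (H1) and (H2).

\medskip
\noindent
{\it The algebra $\f{sp}(4,\K)\oplus\K$}.
Start with the cone just constructed for $\f{sp}(4,\K)$, holomorphic if $\K=\C$.
Denote its connection on $C$ by $D^0$ and its parallel symplectic form by
$\sigma_0$, and write $X$ for $t\partial_t$.  The form $\lambda=\sigma_0(X,\cdot)$
satisfies $d\lambda=2\sigma_0$, and is a multiple of $dz-y\,dx$ in suitable
coordinates on $B$.  Put $\eta=\epsilon x\,dz$ and
$\sigma=\sigma_0+\frac12\eta\wedge\lambda$.  Since $d\eta\wedge\lambda=0$, we have
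$d\sigma+\eta\wedge\sigma=0$.  So $\tau=D^0\sigma+\eta\otimes\sigma$ has zero
cyclic sum, and $\tau(X,\cdot,\cdot)=0$ by homogeneity.  It follows that
$\Sigma=\tau(\cdot,\cdot,X)$ is symmetric and annihilated by $X$.  With
$\mu=dt/t$, define $P$ by
\begin{multline*}
3\sigma(P(u)v,w)=\tau(u,v,w)+\tau(v,u,w)\\
+\mu(u)\Sigma(v,w)+\mu(v)\Sigma(u,w)+\mu(w)\Sigma(u,v).
\end{multline*}
Then $P$ is symmetric and dilation-invariant, $P(X)=0$, and $D=D^0+P$ satisfies
$D\sigma=-\eta\otimes\sigma$.  This is a cone for $\f{sp}(4,\K)\oplus\K$ whose
scalar curvature component is a nonzero multiple of $d\eta$.  For small
$\epsilon$, apply (H1) and (H2).

\medskip
\noindent
{\it Twisting by an instanton}.
The last construction is modeled on the twisting of quaternionic manifolds in
\cite{J}.  Let $U=\K^{m\times l}$, $\A=\K^{l\times l}$ and
$Q=\K^{(m-l)\times l}$, with $l=1$ or $2$.  In the case $\K=\C$, $l=2$, everything
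is holomorphic.  Let $B$ be a small ball of points $(x,a)$ near $(0,1)$, where
$x\in Q$ and $a$ lies in a hypersurface of $\A$ transverse to the line through
$1$.  Let $A$ be a $\f b$-valued one-form on $Q$ with curvature $F$.  Suppose that
$\rho$ is an $l\times(m-l)$ matrix of one-forms on $B$, each a combination of the
components of $dx$, such that
\begin{equation}\label{rho}
\rho\wedge dx=aFa^{-1}.
\end{equation}
Define
$$
DY=dY+\omega Y-YA,\qquad
\omega=\begin{pmatrix}0&\rho\\dx&0\end{pmatrix},\qquad
X=\begin{pmatrix}a\\0\end{pmatrix}.
$$
The curvature is
\begin{equation}\label{twistcurv}
Y\mapsto\begin{pmatrix}\rho\wedge dx&d\rho\\0&dx\wedge\rho\end{pmatrix}Y-YF.
\end{equation}
It annihilates $X$ by \eqref{rho}, and $DX$ has components $da-aA$ and
$dx\,a$.  So this is a cone for $\f{sl}(m,\K)\oplus\f b$.  Its holonomy algebra
projects onto that of $A$.

For $\f u(r,s)$, take $\K=\C$, $l=1$ and $\rho=d\bar x^T\varepsilon$, with
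$\varepsilon$ a diagonal matrix of signs.  Then $F=\rho\wedge dx$ is constant and
imaginary.  The $\omega(y)$ form the odd part of a symmetric decomposition of
$\f{su}(r,s)$.  Apply (H3) and (H2).

For $\f{sl}(m,\Ha)\oplus\R$, take $l=1$ and $\rho=d\bar x^Ti$.  Then
$F(y,z)=2\operatorname{Re}(\bar y^Tiz)$ is constant and real.  If $e_j$ is the
standard basis of $Q$, then
$$
\sum_j[\omega(e_j),\omega(e_ji)]=\diag(-2(m-1),2,\ldots,2).
$$
Bracketing the $\omega(y)$ once and twice with this element yields both
off-diagonal blocks, and these generate $\f{sl}(m,\Ha)$.  Again apply (H3) and
(H2).

In the remaining cases, $\A$ is $\Ha$, $\R^{2\times2}$ or $\C^{2\times2}$, and
$\f b$ contains an element $b$ with distinct eigenvalues.  If $\f b$ is not
abelian, choose $b\in[\f b,\f b]$.  After complexification, if necessary, $Q$ is
the space $\C^r\otimes\C^2$ of matrices with columns $x_1,x_2$.  For a symmetric
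$r\times r$ matrix $S$, put
$$
\Phi_S=dx_1^TS\wedge dx_2,\qquad
\rho_S=\begin{pmatrix}-dx_2^TS\\ dx_1^TS\end{pmatrix}.
$$
Then $\rho_S\wedge dx=\Phi_S\cdot1$.  This equation determines $\rho_S$, so
$\rho_S$ is real when $\Phi_S$ is.  Call $A$ an instanton if $F$ vanishes on every
subspace $\C^r\otimes h$.  Equivalently, $F=\sum\Phi_{S_j}b_j$ for a basis $b_j$
of $\f b$ and matrix functions $S_j$.  In that case
$\rho=\sum ab_ja^{-1}\rho_{S_j}$ solves \eqref{rho}.

Fix an invertible $S$ with $\Phi_S$ defined over the ground field.  We claim that
there is an instanton with holonomy algebra $\f b$ and with $F(0)$ arbitrarily
close to $\Phi_Sb$.  If $r=1$, every connection is an instanton and the claim is
clear.  If $r\geq2$, the forms $\Phi_{S'}$ span at least three dimensions.  For
abelian $\f b$ we can therefore take $F$ constant.  Otherwise $[\f b,\f b]$ is a
form of $\f{sl}(2)$, and we use the 't Hooft ansatz as in \cite{CGK}.  For a
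function $\phi$ on $Q$, let $A$ be the trace-free part of the form
$$
\Theta(v\otimes h)h'=\phi^{-1}d\phi(v\otimes h')\,h.
$$
The trace of $\Theta$ is closed, and direct calculation gives
$$
F(v\otimes h,v'\otimes h)h'=\phi^{-1}\big(\partial^2\phi(v\otimes h,v'\otimes h')
-\partial^2\phi(v'\otimes h,v\otimes h')\big)h.
$$
So $A$ is an instanton if $\phi=1+\psi$ with
$\psi\in S^2\C^{r*}\otimes S^2\C^{2*}$.  Moreover $F(0)$ is a fixed nonzero
multiple of $\psi$ under $S^2\C^{2*}\cong\f{sl}(2)$, and $A$ is real if $\psi$ is.
Hence $F(0)$ can be chosen close to $\Phi_Sb$ with values spanning $[\f b,\f b]$.
If $\f b$ has a center, add a small central instanton of constant curvature.
This proves the claim.

Now evaluate \eqref{twistcurv} on a vector $\dot a$ in the $a$ direction and a
vector $y\in Q$.  Only the upper right block survives.  If $F(0)=\Phi_Sb$, its
value at $(0,1)$ is $[\dot a,b]\rho_S(y)$.  Some $[\dot a,b]$ is invertible and
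$\rho_S$ is bijective, so these values span the whole block.  This property
persists for nearby $F(0)$ and at nearby points.  The block is the space
$\f n(X)$ of matrices with image in the column space of $X$ which annihilate that
space.  By (H4) the holonomy algebra contains $\f{sl}(m,\K)$, and it projects
onto $\f b$.
\stopthm

\section{Ambient Metrics}\label{ambient}

We now pass from cones back to conformal structures.

\begin{proposition}\label{construct}
Let $(B,\omega,X)$ be a cone with fiber $U$, where $\dim U\geq3$.  Let $E\neq0$
be a pseudo-Euclidean space and $\alpha$ an $\f{so}(E)$-valued one-form on $B$.
Denote by $\f p\subset\f{gl}(U)\oplus\f{so}(E)$ the holonomy algebra of
$(\omega,\alpha)$, and set $V=U^*\oplus E\oplus U$.  There is a conformal manifold
with a Ricci-flat ambient metric such that the conformal and ambient holonomy
algebras in $\f{so}(V)$ both preserve $N=U^*$ and induce $\f p$ on
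$V/N^\perp\oplus N^\perp/N$.
\end{proposition}

\begin{proof}
Write $D$ for the induced metric connection on $B\times V$ and $\Omega$ for its
curvature.  On $\widetilde M=C\times U^*\times E$, consider the $V$-valued function
$T=(\xi,e,tX)$.  Then $DT$ is a coframe.  For a symmetric two-tensor $S$ on $B$,
define
\begin{equation}\label{metric}
\gt=\langle DT,DT\rangle+\langle e,e\rangle S
=2\langle D\xi,\theta\rangle+\langle De,De\rangle+\langle e,e\rangle S.
\end{equation}
The dilations $\delta_s(t,\xi,e)=(st,s\xi,se)$ satisfy $\delta_s^*\gt=s^2\gt$.
Their generator corresponds to $T$ under $DT$, and we denote it also by $T$.  Its
dual one-form is $\frac12d\langle T,T\rangle$, which is closed.  Hence $\nt T=Id$.

The metric \eqref{metric} is multiplied by $\lambda^2$ under
$(\xi,e)\mapsto(\lambda^2\xi,\lambda e)$.  So $\Ric(\gt)$ is invariant under these
maps.  Letting $\lambda\to0$, we see that it is the pullback of its restriction
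to the zero section $C$.  It is also dilation-invariant and annihilated by $T$,
and so is pulled back from $B$.  Let $\gt_0$ be the metric with $S=0$.  The
difference $k=\gt-\gt_0$ vanishes to second order on $C$.  Thus the difference of
the Ricci tensors on $C$ is given by the linearized Ricci operator applied to
$k$.  On $C$, the differentials of the coordinates of $B$ are orthogonal to each
other and to $de$.  So the trace and divergence terms vanish, and only
$-\frac12\widetilde\Delta k$ remains.  Therefore
$$
\Ric(\gt)=\Ric(\gt_0)-(\dim E)S.
$$
Choosing $S=\Ric(\gt_0)/\dim E$ makes $\gt$ Ricci-flat.

Let $S^\sharp$ be the $U^*$-valued one-form with
$\langle S^\sharp(\cdot),\theta(\cdot)\rangle=S$.  The coframe
$\vartheta=DT+\frac12\langle e,e\rangle S^\sharp$ identifies $(T\widetilde M,\gt)$
isometrically with $\widetilde M\times V$.  In this coframe $D$ is a metric
connection with torsion
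$$
D\vartheta=\Omega\xi+\Omega e+\langle e,De\rangle\wedge S^\sharp
+\tfrac12\langle e,e\rangle DS^\sharp,
$$
since $\Omega X=0$.  Regard the torsion as a trilinear form on $V$.  Each term
depends on two arguments only through their $U$ components, and on the third only
through its $U$ and $E$ components.  By the Koszul formula, the same is true of
$\nt-D$.  Consequently $\nt_u-D_u$ annihilates $N$ and maps $N^\perp$ into $N$ for
every $u$.  Thus $\nt$ preserves $N$, and the connection it induces on
$V/N^\perp\oplus N^\perp/N$ is the pullback of $(\omega,\alpha)$.

Finally, $M=\cG/\R_+$ is the set $\{t=1,\ 2\xi(X)+\langle e,e\rangle=0\}$.  Both
$M$ and $\widetilde M$ are connected and fiber over $B$ with a global section.  So
the pullback of $(\omega,\alpha)$ to either has holonomy algebra $\f p$.  By
\S\ref{cones}, $\gt$ is an ambient metric for a conformal structure on $M$ whose
tractor connection is the restriction of $\nt$.
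\end{proof}

The next lemma accounts for the freedom in the action on $E$.

\begin{lemma}\label{kernel}
Let $\omega$ be a $\f g$-valued connection form with holonomy algebra $\f g$ on a
ball of dimension at least two, and let $\f k$ be any linear Lie algebra.  There
is a $\f k$-valued form $\beta$ such that $\omega+\beta$ has holonomy algebra
$\f g\oplus\f k$.
\end{lemma}

\begin{proof}
Let $\kappa_j$ be a basis of $\f k$ and put $\beta=\sum f_j(x_1)\kappa_j\,dx_2$.
Transport the curvature along the $x_1$-axis to the origin.  This shows that the
holonomy algebra contains the values of $\gamma(x_1)+\sum f_j'(x_1)\kappa_j$,
where $\gamma$ is $\f g$-valued and independent of the $f_j$.  Choose the $f_j'$
linearly independent modulo the components of $\gamma$.  Then the holonomy
algebra contains $\f k$, and it projects onto $\f g$.
\end{proof}

Corollary~\ref{cor2} follows on applying the lemma and the proposition to the
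flat cone with fiber $\R^3$.

\bigskip
\noindent
{\it Proof of Theorem~\ref{main}, necessity}.
Let $N_0\subset\cdots\subset N_l$ be the chain defining $\f r$.  Let $N_j$ be its
first member of dimension at least three.  The semisimplification $U$ of $N_j^*$
is a null submodule for $\f r$.

We first examine $N_1$ in low dimensions.  By Lemma~\ref{quotient}, the algebra
induced on $N_1^*$ is spanned by singular endomorphisms.  It is therefore zero if
$\dim N_1=1$.  If $\dim N_1=2$, it is $\f{sl}(2,\R)$ or $\f{gl}(2,\R)$, because
every other irreducible subalgebra of $\f{gl}(2,\R)$ lies in a copy of $\C$.

If $j=1$, then $U$ has type (I) by Lemma~\ref{quotient} and
Theorem~\ref{conelist}.  If $\dim N_{j-1}=2$, the preceding paragraph shows that
$U$ has type (III).

The remaining possibility is that $j=2$ and $\dim N_1=1$.  Then
$U'=(N_2/N_1)^*$ is an irreducible invariant hyperplane in $N_2^*$.  By
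Lemma~\ref{quotient}, the algebra $\f g$ induced on $N_2^*$ is spanned by the
values of tensors $R\in K_X(\f g)$ with $X\notin U'$.  Such an $R$ takes all its
values on $\Lambda^2U'$, and it restricts to an element of $K(\f g|_{U'})$.  Hence
$\f g|_{U'}$ is irreducible and spanned by the values of its curvature tensors.
Every algebra with these two properties is the holonomy algebra of a torsion-free
connection, possibly locally symmetric \cite{MS}, \cite{S}.  So $U$ has type
(II).
\stopthm

\bigskip
\noindent
{\it Proof of Theorem~\ref{main}, sufficiency}.
By complete reducibility there is an invariant decomposition
$V=U^*\oplus E\oplus U$, so that $\f r\subset\f{gl}(U)\oplus\f{so}(E)$.  We have
$E\neq0$, because $U\neq U^\perp$; this is automatic if $p\neq q$.  By
Proposition~\ref{construct}, it suffices to find a cone and a form $\alpha$ for
which $\f p$ agrees with $\f r$ modulo endomorphisms of $U$ that strictly lower a
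fixed $\f r$-invariant flag.

For type (I), write the reductive algebra $\f r$ as a sum of ideals
$\f g\oplus\f k$, where $\f k$ is the kernel of the action on $U$.
Theorem~\ref{conelist} gives a cone with holonomy algebra $\f g$, and in a radial
gauge its connection form is $\f g$-valued.  Lemma~\ref{kernel} gives a connection
with holonomy algebra $\f r$ which induces this cone on $U$.

For type (II), write $\f r=\f g\oplus\f k$, with $\f k$ the kernel of the action
on $U'$.  Take a torsion-free connection with holonomy algebra $\f g$ on a ball
$B$.  Let $\omega'$ and $\theta'$ be its connection form and coframe in a frame
adapted to the holonomy.  On $U=\R\oplus U'$, put
$$
D(s,v)=(ds,\ dv+\omega'v+s\theta'),\qquad X=(1,0).
$$
Here $\Omega X$ is the torsion, so this is a cone.  Modulo $\Hom(\R,U')$ its
connection form is $\omega'$.  Again apply Lemma~\ref{kernel}.

For type (III), choose a basis $e_1,e_2$ of $U_0$ with dual basis $e^1,e^2$.  Set
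$X_0(u)=e_1+ue_2$ and $\ell_u=e^2-ue^1$, extending $\ell_u$ by zero on $U'$.  If
$\f r$ acts irreducibly on $U_0$, put $\f m=0$.  Otherwise we may assume that it
annihilates $e_1$ and preserves $\R e_2$, and we put $\f m=\R\,e_2\otimes e^1$.

In either case there are finitely many polynomials $a_j(u)\in\f r+\f m$ with
$a_j(u)X_0(u)=0$ whose values span $\f r$ modulo $\f m$.  Indeed, take a basis of
the kernel of the action on $U_0$.  Add to it a lift of $X_0(u)\otimes\ell_u$ if
$\f r|_{U_0}$ contains $\f{sl}(2,\R)$, and a lift of $e_2\otimes\ell_u$ if
$\f r|_{U_0}$ contains an element of nonzero trace.

Let $B$ be a ball in $\R\times U'$ with coordinates $(u,y)$, and let $y_1$ be a
linear coordinate on $U'$.  Define $\phi=\sum_{j\geq1}y_1^j\,a_j(u)$.  Use the
connection form $\phi\,du$ on $E$, and on $U$ put
$$
\omega=\phi\,du+\beta\otimes\ell_u,\qquad \beta=-(d\phi)y,\qquad X=X_0(u)+y.
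$$
Then $DX=(e_2+\phi y)\,du+dy$, and
$$
\Omega X=d(\phi y)\wedge du+\phi\,du\wedge dy+\beta\wedge du=0.
$$
So this is a cone.  Modulo $\Hom(U_0,U')$, the connection form is $\phi\,du$.  Its
parallel transport is trivial along $y=0$ and along the sets where $u$ is
constant.  Its holonomy algebra therefore contains every value of
$\partial\phi/\partial y_1$, and hence every $a_j(u)$.  Thus it agrees with $\f r$
modulo $\f m$.
\stopthm

\bigskip
\noindent
{\it Proof of Theorem~\ref{socle}}.
Each entry of Table~\ref{list} is conjugate to its dual, so we may consider
$N^*$ in place of the minimal null subspace $N$.  If $\dim N\geq3$, necessity
follows from Lemma~\ref{quotient} and Theorem~\ref{conelist}.  Sufficiency follows
from Theorem~\ref{conelist} and Proposition~\ref{construct} with $E=\R$.  If
$\dim N\leq2$, necessity was shown in the proof of Theorem~\ref{main}.  The
construction for type (III) realizes $\f{sl}(2,\R)$ and $\f{gl}(2,\R)$ on the
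annihilator of $U'$, and the flat model realizes the zero algebra.
\stopthm

\end{document}
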